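\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newcommand{\ind}{\mathbin{\downarrow}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\U}{\mathbf U}
\newcommand{\W}{\mathbf W}
\newcommand{\N}{\mathbf N}

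\title{The Main Gap without the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Shelah's Main Gap theorem for countable theories is not provable in ZF+DC, and that either half of it can fail. Under AD, there is a stable, unsuperstable theory with exactly $\aleph_0$ models of size $\aleph_1$. Relative to an inaccessible cardinal, it is consistent with ZF+DC that every multidimensional, shallow, classifiable theory has $2^\lambda$ models for a proper class of alephs $\lambda$ and fewer for another proper class. By contrast, we prove in ZF that a superstable theory that has DOP or is deep has $2^\lambda$ models of every uncountable, well-ordered size $\lambda$.
\end{abstract}

\section{Introduction}

The Main Gap theorem of \cite{Shc} asserts that a complete, countable theory either has $2^\lambda$ models in every uncountable cardinality $\lambda$, or has fewer than $\beth_{\omega_1}(|\alpha|+\aleph_0)$ models in each $\aleph_\alpha$. In \cite{Sh840}, Shelah observes that essentially all of \cite{Shc} can be recovered from a suitable weak form of choice, and he proposes to find out whether ZF+DC is already enough. He proves in ZF that Morley's theorem holds for well-orderable models, and that the number of models in $\aleph_\alpha$ is either at least $|\alpha|$ for every $\alpha$ or has a bound independent of $\alpha$. Here, we answer the question for the Main Gap itself. The answer is negative, even though all of the models we count are well-ordered.

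We obtain three results. First, part of the non-structure theory needs no choice at all. With Theorem~\ref{many} we prove in ZF that if $T$ is superstable and either has DOP or is deep, then $T$ has $2^\lambda$ models of size $\lambda$ for every uncountable aleph $\lambda$. An isomorphism between two well-ordered models lives in an inner model of ZFC about which we know nothing, except that $\lambda$ is uncountable there. So we construct models that remain non-isomorphic in every such universe. This contrasts with \cite{BLS}, where an unclassifiable theory is shown to have non-isomorphic models that become isomorphic after c.c.c.\ forcing.

Second, the non-structure theorem for unsuperstable theories can fail. Theorem~\ref{few} gives a stable, unsuperstable theory that, under AD, has exactly $\aleph_0$ models of size $\aleph_1$. The closest earlier work is Section~5 of \cite{Sh840}, which looks for classes having fewer models than ZFC would allow.

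Third, the structure theorem can fail, and with it the dichotomy, even if one only asks about sufficiently large cardinals. This is Theorem~\ref{nogap}. It applies to every multidimensional theory on the structure side, for example to an equivalence relation with infinitely many infinite classes. For $\aleph_0$-stable theories, Corollary~\ref{omegastable} then identifies exactly those for which ZF+DC guarantees the Main Gap. We do not decide whether ZF proves the many-models theorem for unstable theories, or for theories with OTOP and NDOP.

The technique of recovering a tree from the non-orthogonality classes of regular types above its nodes comes from Chapter~X of \cite{Shc} and Section~5 of \cite{LS1}. Coding bipartite graphs by a finite approximation to a DOP witness follows \cite{LS2}. We prove the versions we need directly.

\section{Preliminaries}

Throughout, $T$ is a complete theory in a countable language, coded by a real, and $\lambda$ is an uncountable aleph. Let $\Mod_\lambda(T)$ be the set of isomorphism classes of models of $T$ with universe $\lambda$. We write $\Pow^\delta$ for the $\delta$-th iterate of the power set operation, taking unions at limits.

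\begin{Definition}
$T$ has \emph{many models in $\lambda$} if $\Pow(\lambda)$ injects into $\Mod_\lambda(T)$. $T$ is \emph{bounded} if there is an ordinal $\delta$ such that $\Mod_{\aleph_\alpha}(T)$ injects into $\Pow^\delta(\omega+\alpha)$ for all sufficiently large $\alpha$. \emph{The Main Gap holds for $T$} if $T$ is bounded or has many models in all sufficiently large $\lambda$.
\end{Definition}

This is weaker than what is true in ZFC, which is Theorem~XII~6.1 of \cite{Shc}.

\begin{Fact}[ZFC]\label{gap}
If $T$ is unsuperstable, has DOP or OTOP, or is deep, then $T$ has $2^\lambda$ models in every uncountable $\lambda$. Otherwise, $T$ has fewer than $\beth_{\omega_1}(|\alpha|+\aleph_0)$ models in $\aleph_\alpha$, for each $\alpha>0$.
\end{Fact}

\begin{Convention}
An \emph{inner model} is a model $L[A]$ containing $T$, where $A$ is a set of ordinals. In ZF, we say that $T$ has DOP, has OTOP, is deep, or is multidimensional if this holds in some inner model. NDOP, NOTOP, shallow and non-multidimensional are the negations.
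\end{Convention}

All of our stability theory takes place inside models of ZFC, where we work in $T^{\rm eq}$. We write $A\ind_C B$ for non-forking independence. An \emph{a-model} is an $\aleph_\epsilon$-saturated model, and \emph{a-prime} means $\aleph_\epsilon$-prime. A set $C$ is \emph{dominated by $B$ over $A$} if $B\ind_A E$ implies $C\ind_A E$ for all $E$. The following can be found in Chapters IV, V and X of \cite{Shc}.

\begin{Fact}[ZFC]\label{refer}
Suppose $T$ is superstable.
\begin{enumerate}
\item Over any set $A$ there is an a-prime model $N$, unique up to isomorphism. For each finite $e$ from $N$ there is a finite $B\subseteq A$ with $\stp(e/B)\vdash\tp(e/A)$, and every $A$-indiscernible subset of $N$ is countable. If $A$ contains an a-model $M$, then $N$ is dominated by $A$ over $M$.
\item The union of a chain of a-models is an a-model. A model that is a-prime over an a-model $M$ and a finite set is a-prime over $M$ and a finite, $M$-independent set of realizations of regular types. A regular type non-orthogonal to $M$ is non-orthogonal to a regular type over $M$.
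\item Let $q$ be a regular strong type over a finite subset $B$ of an a-model $M$. Then $\dim(q,M)+\aleph_0$ depends only on the non-orthogonality class of $q$. If $J$ is a basis for $q$ in $M$, then $q|BJ\vdash q|M$.
\item If $q$ is a strong type over $E\supseteq A$, $q\perp A$ and $E\ind_A B$, then $q\perp B$.
\item If $A\subseteq A'$ and $BC\ind_A A'$, then $C$ is dominated by $B$ over $A$ if and only if it is dominated by $B$ over $A'$.
\end{enumerate}
\end{Fact}

We use the following without further mention. Let $\U\subseteq\W$ be transitive models of ZFC with the same ordinals and with $T\in\U$. Forking between subsets of a model $M\in\U$ is absolute between $\U$ and $\W$, as it is computed by local ranks. Superstability and $\aleph_0$-stability are absolute. So are stationarity, (strong) regularity, orthogonality and domination, for sets that are countable in $\U$. [Why? Each is witnessed to fail by a countable configuration with a Borel property. So each is $\Pi^1_1$ in a code for the sets and types involved, and Mostowski's absoluteness theorem applies.]

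\section{Towers of regular types}

\textbf{From here through Proposition~\ref{graphs}, $T$ is superstable and we work in models of ZFC.} We begin by describing models in which every regular type of uncountable dimension has been put there deliberately.

\begin{Definition}
Let $\bP$ be a set of stationary, regular types over countable sets. A \emph{$\bP$-tower} is a continuous chain $\langle N_\alpha:\alpha\le\gamma\rangle$ of a-models, with $N_0$ a-prime over a countable set, together with a type $p_\alpha\in\bP$, a countable set $C_\alpha$ and an element $a_\alpha\in C_\alpha$ for each $\alpha<\gamma$, such that:
\begin{enumerate}
\item $\dom(p_\alpha)\subseteq N_\alpha$ and $a_\alpha$ realizes $p_\alpha|N_\alpha$;
\item $C_\alpha$ is dominated by $a_\alpha$ over $N_\alpha$; and
\item $N_{\alpha+1}$ is a-prime over $N_\alpha C_\alpha$.
\end{enumerate}
We say that $p_\alpha$ is \emph{used} at step $\alpha$. A \emph{$\bP$-model} is any $M\preceq N_\gamma$ containing every $C_\alpha$ and every $\dom(p_\alpha)$. For $q$ stationary and regular, let $S(q)=\{\alpha<\gamma:p_\alpha\not\perp q\}$.
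\end{Definition}

\begin{Lemma}\label{dimension}
If $q$ is a regular strong type over a finite subset of $N_\gamma$, then $\dim(q,N_\gamma)\le|S(q)|+\aleph_0$.
\end{Lemma}

\begin{proof}
By Fact~\ref{refer}(3) we may replace $q$ by any non-orthogonal regular type. So assume $q$ is over a finite $B\subseteq N_\beta$, with $\beta$ as small as possible. Then $\beta$ is zero or a successor. We first show that any Morley sequence $J\subseteq N_\beta$ in $q$ is countable.

If $\beta=0$, then after discarding countably many elements, $J$ is indiscernible over the countable set over which $N_0$ is a-prime, and Fact~\ref{refer}(1) applies. If $\beta=\alpha+1$, then $q\perp N_\alpha$ by Fact~\ref{refer}(2) and the minimality of $\beta$. Choose a countable $E\subseteq N_\alpha$ with $BC_\alpha\ind_E N_\alpha$. After discarding countably many elements, $J$ is a Morley sequence over $BC_\alpha E$. As $q\perp E$, it is a Morley sequence over $BC_\alpha N_\alpha$, and Fact~\ref{refer}(1) applies again.

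Now let $\alpha\ge\beta$. As $N_{\alpha+1}$ is dominated by $a_\alpha$ over $N_\alpha$, the dimension of $q|N_\alpha$ in $N_{\alpha+1}$ is at most one, and it is zero unless $\alpha\in S(q)$. By Fact~\ref{refer}(3), extending a basis along the tower adds at most $|S(q)|$ elements.
\end{proof}

\textbf{For the rest of this section and the next two, $\U$ and $\U'$ are transitive models of ZFC contained in a third such model $\W$, all with the same ordinals.} When $M\in\U$ and $M'\in\U'$ are isomorphic in $\W$, we identify them by a fixed isomorphism and argue in $\W$. Objects from the construction of $M'$ are marked with a prime.

\begin{Proposition}\label{classes}
Suppose $M$ is a $\bP$-model in $\U$ and $M'$ is a $\bP'$-model in $\U'$. Suppose that, in $\W$, they are isomorphic and each type in $\bP$ or $\bP'$ is used uncountably often. Then every type in $\bP$ is non-orthogonal to a type in $\bP'$, and conversely. If each of $\bP$, $\bP'$ consists of pairwise orthogonal types, then corresponding types are used the same number of times, as computed in $\W$.
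\end{Proposition}

\begin{proof}
Say $p\in\bP$ is used $\chi$ times, where $\chi$ is a cardinal of $\W$. Choose a finite $B\subseteq M'$ and $c\in M'$ so that $q=\stp(c/B)$ is parallel to $p$ and has a Morley sequence of size $\chi$ in $M'$. The type $q$ belongs to $\U'$ and is regular there. In $\U'$, choose a basis $J$ for $q$ in $M'$. It remains a basis in $\W$, so Lemma~\ref{dimension}, applied in $\U'$, gives $\chi\le|S'(q)|+\aleph_0$ in $\W$. As $\chi$ is uncountable, at least $\chi$ steps of the second tower use a type non-orthogonal to $p$. The Proposition follows by symmetry.
\end{proof}

\section{Trees of regular types}

\begin{Definition}
For $k\le\omega$, a \emph{chain of length $k$} consists of countable, algebraically closed sets $D_n$ ($n<1+k$) and elements $a_n$ ($n<k$) such that $D_na_n\subseteq D_{n+1}$, the type $p_n=\tp(a_n/D_n)$ is regular, $D_{n+1}$ is dominated by $a_n$ over $D_n$, and $p_{n+1}\perp D_n$ whenever $n+1<k$.
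\end{Definition}

\begin{Lemma}\label{chains}
A deep theory has a chain of length $\omega$. A multidimensional theory has a chain of length $2$.
\end{Lemma}

\begin{proof}
If $T$ is deep, there are a-models $N_n$ and elements $a_n$ ($n<\omega$) such that $\tp(a_n/N_n)$ is regular, $N_{n+1}$ is a-prime over $N_na_n$, and $\tp(a_{n+1}/N_{n+1})\perp N_n$.

If $T$ is multidimensional, choose a regular $q$ that is orthogonal to $\emptyset$, and hence to some a-model. By Fact~\ref{refer}(2), we reach an a-model on which $q$ is based by finitely many a-prime extensions, each over a realization of a regular type. The step at which $q$ first becomes non-orthogonal gives $N_0$, $a_0$ and $N_1$. Let $a_1$ realize a regular type over $N_1$ non-orthogonal to $q$, and let $N_2$ be a-prime over $N_1a_1$.

In either case, close off to get countable, algebraically closed $D_n\subseteq N_n$ with $D_na_n\subseteq D_{n+1}$ and $D_{n+1}\ind_{D_n}N_n$, and apply Fact~\ref{refer}(5).
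\end{proof}

Fix a chain of length $k$ and an infinite tree $R$ of finite sequences of length at most $k$. We build a tower with one step for each node other than the root, treating each node $\nu$ after its parent $\nu^-$. Let $N_0$ be a-prime over $C_{\langle\rangle}=D_0$. For $\nu$ of length $n+1$, choose $C_\nu$ so that $(C_{\nu^-},C_\nu)$ is a copy of $(D_n,D_{n+1})$, extending the given enumeration of $C_{\nu^-}$, with $C_\nu$ independent from the current model over $C_{\nu^-}$. Let $a_\nu$ be the copy of $a_n$.

Call $\eta$ \emph{internal} if it is not a leaf. For such $\eta$, let $p_\eta\in S(C_\eta)$ be the common type of the elements $a_\nu$ with $\nu^-=\eta$. Let $\bP$ be the set of these types. A $\bP$-model of size $|R|$ is said to be \emph{built on $R$}.

For a subtree $t$, put $C_t=\bigcup_{\nu\in t}C_\nu$. The \emph{boundary} of $t$ is the set of $\nu\notin t$ with $\nu^-\in t$. By construction, the sets $C_\nu$ with $\nu$ in the boundary are independent over $C_t$, and $C_\nu\ind_{C_{\nu^-}}C_t$ for each of them.

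\begin{Lemma}\label{above}
Suppose $C_{\nu^-}\subseteq B$ and $a_\nu\ind_{C_{\nu^-}}B$. Then for every internal $\nu^*\trianglerighteq\nu$ we have $C_{\nu^*}\ind_{C_{\nu^-}}B$ and $p_{\nu^*}\perp B$. In particular, the types in $\bP$ are pairwise orthogonal.
\end{Lemma}

\begin{proof}
By domination $C_\nu\ind_{C_{\nu^-}}B$. As $p_\nu\perp C_{\nu^-}$, Fact~\ref{refer}(4) gives $p_\nu\perp B$. Also $p_\nu\perp\stp(B/C_\nu)$, so $a_\rho\ind_{C_\nu}B$ for each child $\rho$ of $\nu$. Now continue along the path to $\nu^*$, replacing $B$ by $BC_\nu$. For the last sentence, if $\nu\not\trianglelefteq\eta$, take $B=C_{\nu^-}C_\eta$.
\end{proof}

Suppose that $M\in\U$ is built on $R$, that $M'\in\U'$ is built on $R'$, and that in $\W$ they are isomorphic and every internal node has uncountably many children. By Proposition~\ref{classes} there is a bijection $h$ between the internal nodes of $R$ and of $R'$ with $p_\eta\not\perp p'_{h(\eta)}$. Let $\cone(\nu)$ be the set of internal nodes $\nu^*\trianglerighteq\nu$.

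\begin{Lemma}\label{cones}
Let $\eta\in R$ be internal. For all but countably many internal children $\nu$ of $\eta$, there is a child $\rho$ of $h(\eta)$ with $h[\cone(\nu)]=\cone(\rho)$.
\end{Lemma}

\begin{proof}
By superstability, we can close off to get countable subtrees $t\subseteq R$ and $t'\subseteq R'$ with $\eta\in t$ such that $h$ maps the nodes of $t$ that are internal in $R$ onto the nodes of $t'$ that are internal in $R'$, and such that $B=C_t\cup C'_{t'}$ satisfies
$$B\ind_{C_t}C_R\qquad\text{and}\qquad B\ind_{C'_{t'}}C'_{R'}.$$
Then the elements $a_\nu$, for $\nu$ in the boundary of $t$, are independent over $B$, and $a_\nu$ realizes $p_{\nu^-}|B$. The same holds for $t'$.

Let $\nu^*\notin t$ be internal. Let $\nu\trianglelefteq\nu^*$ be in the boundary of $t$, and let $\rho\trianglelefteq h(\nu^*)$ be in the boundary of $t'$. We claim that $a_\nu$ forks with $a'_\rho$ over $B$. If not, then Lemma~\ref{above} applied to $\rho$ gives $C'_{h(\nu^*)}\ind_B a_\nu$. Applying it next to $\nu$ gives $p_{\nu^*}\perp C'_{h(\nu^*)}$, which contradicts $p_{\nu^*}\not\perp p'_{h(\nu^*)}$.

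It follows that $p_{\nu^-}\not\perp p'_{\rho^-}$, so $\rho^-=h(\nu^-)$. Moreover, as regular types have weight one, each of $\nu$ and $\rho$ determines the other. Hence $h[\cone(\nu)]=\cone(\rho)$. This applies to every internal child of $\eta$ outside $t$.
\end{proof}

Call $X\subseteq\lambda$ \emph{admissible} if it is unbounded and $0\notin X$. Let $R_X$ be the tree of all sequences $\langle(\beta_0,i_0),\dots,(\beta_{n-1},i_{n-1})\rangle$ with $\beta_0\in X$, $\beta_0>\dots>\beta_{n-1}$, and each $i_j<\lambda$. This tree is well-founded. The root has rank $\lambda$, and any other node has rank equal to its last $\beta_j$. The ranks of the children of the root are exactly the elements of $X$.

\begin{Proposition}\label{trees}
Suppose $X\in\U$ and $X'\in\U'$ are admissible, $M\in\U$ is built on $R_X$ and $M'\in\U'$ is built on $R_{X'}$. If, in $\W$, $\lambda$ is uncountable and $M\cong M'$, then $X=X'$.
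\end{Proposition}

\begin{proof}
We show that $\rk(h(\eta))\ge\rk(\eta)$ by induction on $\rk(\eta)$. This is clear if $\rk(\eta)=1$. If $\eta$ has a child of rank $\beta\ge1$, then it has uncountably many, so one of them, $\nu$, has a partner $\rho$ as in Lemma~\ref{cones}. Then
$$\rk(h(\eta))>\rk(\rho)\ge\rk(h(\nu))\ge\beta,$$
which completes the induction.

By symmetry $h$ preserves ranks, so it maps root to root. Given $\beta\in X$, choose a child $\nu$ of the root of rank $\beta$ that has a partner $\rho$. The largest ranks in $\cone(\nu)$ and $\cone(\rho)$ agree, so $\beta=\rk(\rho)\in X'$. Thus $X\subseteq X'$, and the reverse inclusion is symmetric.
\end{proof}

\section{Graphs of regular types}

Recall that $T$ has DOP if there are a-models $N_0\preceq N_1,N_2\preceq N_3$ and a regular $q\in S(N_3)$ such that $N_1\ind_{N_0}N_2$, $N_3$ is a-prime over $N_1N_2$, and $q$ is orthogonal to both $N_1$ and $N_2$. We need a finite approximation to this. Clause (2) below is a finite form of V-domination (see \cite{LU}), and the reduction to weight one is analogous to Lemma~2.2 of \cite{LS2}.

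\begin{Lemma}\label{witness}
If $T$ has DOP, then there are finite tuples $d\subseteq a\cap b$ and $e\supseteq ab$, and a regular strong type $q$ over $e$, such that:
\begin{enumerate}
\item $a\ind_d b$, and each of $a$, $b$ is dominated over $d$ by one of its elements whose strong type over $d$ is regular;
\item if $d\subseteq D\subseteq A\cap B$, $a\subseteq A$, $b\subseteq B$, $ab\ind_d D$ and $A\ind_D B$, then $e\ind_{ab}AB$; and
\item $q\perp a$ and $q\perp b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $N_0,\dots,N_3,q$ as above. As $q$ is based on a finite set, by Fact~\ref{refer}(1),(2) we may assume that $N_1$ and $N_2$ are a-prime over $N_0$ and independent sets of $k$ and $\ell$ realizations of regular types, respectively. Choose $k+\ell$ minimal.

Suppose $k\ge2$. Let $K\preceq N_1$ be a-prime over $N_0$ and the first of the $k$ elements, and let $K_2$ be a-prime over $KN_2$. By the transitivity and uniqueness of a-prime models, we may assume that $N_1$ is a-prime over $K$ and the other $k-1$ elements, and that $N_3$ is a-prime over $N_1K_2$. If $q\perp K_2$, then $(K,N_1,K_2,N_3)$ is a smaller witness. If not, then $(N_0,K,N_2,K_2)$ is a smaller witness for a regular type over $K_2$ non-orthogonal to $q$. Thus $k=1$, and likewise $\ell=1$.

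Choose a finite $e\subseteq N_3$ on which $q$ is based. Choose finite $a\subseteq N_1$ and $b\subseteq N_2$, containing the two regular elements, with $\stp(e/ab)\vdash\tp(e/N_1N_2)$. Choose a finite $d\subseteq N_0$ with $ab\ind_d N_0$. Add $d$ to $a$ and $b$, and then add $ab$ to $e$. Now (3) is clear, and (1) follows from Fact~\ref{refer}(5).

For (2), we may assume $A,B,D$ are finite. Every realization of $\stp(e/ab)$ is independent from $N_1N_2$ over $ab$, so it suffices to move $AB$ into $N_1N_2$ by automorphisms fixing $\acl(ab)$. We use a-saturation and stationarity three times. As $D\ind_d ab$, we can move $D$ into $N_0$. As $A\ind_{Da}b$ and $N_1\ind_{Da}b$, we can then move $A$ into $N_1$, fixing $D$. Finally, choose a finite $D^+$ with $D\subseteq D^+\subseteq N_0$ and $A\ind_{D^+}N_2$. Let $B^*\subseteq N_2$ realize $\stp(B/Db)$ independently from $D^+$. Both $B$ and $B^*$ are independent from $A$ over $Db$, so they have the same type over $\acl(Ab)$.
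\end{proof}

Fix such $d,a,b,e,q$. Clause (2) need only be checked for finite sets, so like the other clauses it is absolute. Taking $D=d$ and $A=a$ in (2) and using Fact~\ref{refer}(4), we obtain the following, as well as the statement with $a$ and $b$ exchanged:
\begin{equation}\tag{$\dagger$}
\text{if $b\subseteq B$ and $a\ind_d B$, then $e\ind_b B$ and $q\perp B$.}
\end{equation}

Let $\Gamma$ be a bipartite graph of size at most $\lambda$ without isolated vertices. Put $V=\Gamma\times\lambda$, with $(x,i)$ adjacent to $(y,j)$ if and only if $x$ is adjacent to $y$. The sets $\{x\}\times\lambda$ are the \emph{blocks} of $V$.

We build a tower, starting with an a-prime model over $d$. First, for each $u\in V$ add a tuple $a_u$ realizing the non-forking extension of $\stp(a/d)$ or of $\stp(b/d)$, according to the side on which $u$ lies. Inside the resulting a-model choose, for each edge $\varepsilon=\{u,v\}$, a copy $(e_\varepsilon,q_\varepsilon)$ of $(e,q)$ over $a_ua_v$. Then use each $q_\varepsilon$ at $\lambda$ further steps. Here $\bP$ consists of the types $q_\varepsilon$ and the (at most two) regular types from Lemma~\ref{witness}(1). A $\bP$-model of size $\lambda$ is said to be \emph{built on $\Gamma$}.

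For $t\subseteq V$, let $A_t$ be the union of $d$, the $a_u$ with $u\in t$, and the $e_\varepsilon$ with $\varepsilon\subseteq t$.

\begin{Lemma}\label{system}
For all $s,t\subseteq V$ we have $A_s\ind_{A_{s\cap t}}A_t$. The types $q_\varepsilon$ are pairwise orthogonal, and each is orthogonal to $d$.
\end{Lemma}

\begin{proof}
For a finite set $F$ of edges, define $A^F_t$ like $A_t$, using only edges from $F$. It suffices to prove the first statement for these sets, by induction on $|F|$. For $F=\emptyset$ it holds because the $a_u$ are independent over $d$. Suppose it holds for $F$, and let $\varepsilon=\{u,v\}\notin F$. Apply Lemma~\ref{witness}(2) to the sets $A^F_{V\setminus\{v\}}$ and $A^F_{V\setminus\{u\}}$ over $A^F_{V\setminus\{u,v\}}$. This gives $e_\varepsilon\ind_{a_ua_v}A^F_V$, from which the statement for $F\cup\{\varepsilon\}$ follows.

If $u\in\varepsilon$, then $q_\varepsilon\perp A_{V\setminus\{u\}}$ by $(\dagger)$. This yields the second statement.
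\end{proof}

Now suppose that $M\in\U$ is built on $\Gamma$, that $M'\in\U'$ is built on $\Gamma'$, and that in $\W$ they are isomorphic and $\lambda$ is uncountable. By Proposition~\ref{classes}, for all but at most two edges $\varepsilon$ of $V$ there is an edge $h(\varepsilon)$ of $V'$ with $q_\varepsilon\not\perp q'_{h(\varepsilon)}$. We want a similar correspondence between vertices.

\begin{Definition}
A \emph{matching} is an injection $g$ from an uncountable subset of $V$ into $V'$ for which there is a finite $E\supseteq dd'$ such that, for all $u\in\dom(g)$, we have $a_u\ind_d E$ and $a'_{g(u)}\ind_{d'}E$, but $a_u$ forks with $a'_{g(u)}$ over $E$.
\end{Definition}

An uncountable restriction of a matching is a matching, and the inverse of a matching is a matching from $V'$ to $V$.

\begin{Lemma}\label{agree}
Two matchings agree at all but finitely many points of the intersection of their domains.
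\end{Lemma}

\begin{proof}
Let $g_1,g_2$ be matchings via $E_1,E_2$. Choose a finite $r\subseteq V'$ with $E_1E_2\ind_{A'_r}A'_{V'}$, and put $E=E_1E_2A'_r$. The tuples $a'_w$ with $w\notin r$ are independent over $E$. For all but finitely many $u$ in both domains, $a_u\ind_d E$ and $g_1(u),g_2(u)\notin r$. For such $u$, transitivity shows that $a_u$ forks over $E$ with each of $a'_{g_1(u)}$ and $a'_{g_2(u)}$. As $\stp(a_u/E)$ has weight one, $g_1(u)=g_2(u)$.
\end{proof}

Two sets of vertices are \emph{joined} if every vertex of one is adjacent to every vertex of the other.

\begin{Lemma}\label{joined}
If $Z,Z^*\subseteq V$ are uncountable and joined, then there are matchings with domains contained in $Z$ and $Z^*$, respectively, whose ranges are joined.
\end{Lemma}

\begin{proof}
Choose distinct $u_i\in Z$ and $v_i\in Z^*$ for $i<\omega_1$. Put $y_i=a_{u_i}a_{v_i}$ and $A'=A'_{V'}$. By superstability, for each $i$ there is a finite $F_i\subseteq i$ such that $y_i$ is independent from $\{y_j:j<i\}$ over $A'd\cup\{y_j:j\in F_i\}$. By pressing down, $F_i$ is constant on an uncountable set $K$. So there is a finite $D\supseteq d$ such that $\{y_i:i\in K\}$ is independent over $A'D$.

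Choose a finite $r_0\subseteq V'$ with $D\ind_{A'_{r_0}}A'$, and finite sets $t_i\supseteq r_0$ with $y_i\ind_{DA'_{t_i}}A'$. Shrinking $K$, we may assume that the $t_i$ form a $\Delta$-system with root $r$. Put
$$s_i=t_i\setminus r,\qquad E=DA'_r,\qquad x_i=y_iA'_{t_i}.$$
The tuples $a'_w$ with $w\notin r$ are independent over $E$, and each is independent from $E$ over $d'$. Discarding finitely many indices, we may assume that $y_i\ind_d E$ and that $h$ is defined on $\{u_i,v_j\}$, for all $i,j\in K$.

\medskip\noindent\textbf{Claim.} For each $i\in K$, $x_i$ is independent over $E$ from $A'_{V'\setminus s_i}\cup\{x_j:j\in K\setminus\{i\}\}$.

\medskip
Let $Y=\{y_j:j\in K\setminus\{i\}\}$. Our choices give $y_i\ind_{DA'_{t_i}}A'Y$. They also give that $DY$ is independent from $A'$ over $A'_{V'\setminus s_i}$, as this set contains $A'_r$ and every $A'_{t_j}$ with $j\ne i$. So, by Lemma~\ref{system}, $A'_{t_i}$ is independent from $A'_{V'\setminus s_i}DY$ over $A'_r$. The Claim follows by transitivity.

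\medskip
Fix distinct $i,j\in K$, and let $\varepsilon=\{u_i,v_j\}$ and $\varepsilon'=h(\varepsilon)$. Since $q_\varepsilon$ is not orthogonal to $e'_{\varepsilon'}$, it follows from $(\dagger)$ that
\begin{equation}\tag{$*$}
\text{$a_{u_i}$ forks with $a_{v_j}e'_{\varepsilon'}$ over $d$.}
\end{equation}
If $\varepsilon'$ were disjoint from $s_i$, then the Claim and $a_{u_i}\ind_d E$ would contradict $(*)$. Symmetrically, $\varepsilon'$ meets $s_j$. So $\varepsilon'=\{w,z\}$ with $w\in s_i$ and $z\in s_j$.

Next, $a_{u_i}$ forks with $a'_w$ over $E$. [Why? If not, then by the Claim $a'_w\ind_{d'}Ea_{u_i}x_j$. Applying $(\dagger)$ to $\varepsilon'$ gives $e'_{\varepsilon'}\ind_{a'_z}Ea_{u_i}x_j$. Together with $a_{u_i}\ind_d Ex_j$, this contradicts $(*)$.] As $\stp(a_{u_i}/E)$ has weight one, $w=w_i$ depends only on $i$. Likewise, $a_{v_j}$ forks with $a'_z$ over $E$, and $z=z_j$ depends only on $j$.

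Split $K$ into disjoint, uncountable sets $I$ and $J$. The maps $u_i\mapsto w_i$ $(i\in I)$ and $v_j\mapsto z_j$ $(j\in J)$ are as required.
\end{proof}

\begin{Proposition}\label{graphs}
Suppose that $\Gamma$ and $\Gamma'$ are bipartite, have no $4$-cycles, and have minimum degree at least two. Suppose $M\in\U$ is built on $\Gamma$ and $M'\in\U'$ is built on $\Gamma'$. If, in $\W$, $\lambda$ is uncountable and $M\cong M'$, then $\Gamma\cong\Gamma'$ in $\W$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{joined}, every block contains the domain of a matching. By Lemmas~\ref{agree} and \ref{joined},
\begin{equation}\tag{$\ddagger$}
\text{matchings with joined domains have restrictions with joined ranges.}
\end{equation}
The same is true with $V$ and $V'$ exchanged. Say that a matching goes \emph{from $x$} (respectively, \emph{to $x'$}) if its domain (range) is contained in the block of $x$ (of $x'$).

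First, there cannot be matchings $g_1,g_2$ from distinct $y_1,y_2$ to the same $y'$. Indeed, as there are no $4$-cycles, some neighbor $x$ of $y_1$ is not a neighbor of $y_2$. By $(\ddagger)$ there is a matching $g$ from $x$ whose range is joined to part of $\ran(g_1)$, hence to the whole block of $y'$, hence to $\ran(g_2)$. Applying $(\ddagger)$ to $g^{-1}$ and $g_2^{-1}$ shows that $x$ is adjacent to $y_2$, a contradiction. By symmetry, there cannot be matchings from one $x$ to two distinct vertices of $\Gamma'$.

Second, for every $x\in\Gamma$ there is a matching from $x$ to some $x'$. If not, take a matching $g$ from $x$. The range of every uncountable restriction of $g$ meets at least two blocks. Let $y_1\ne y_2$ be neighbors of $x$. Using $(\ddagger)$ twice and restricting $g$, we get matchings $g_1,g_2$ from $y_1,y_2$ whose ranges are both joined to $\ran(g)$. As $\Gamma'$ has no $4$-cycles, these two ranges lie in a single block, contrary to the previous paragraph. By symmetry, for every $x'\in\Gamma'$ there is a matching to $x'$ from some $x$.

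Thus, the existence of a matching from $x$ to $x'$ defines a bijection between $\Gamma$ and $\Gamma'$. By $(\ddagger)$, both it and its inverse preserve adjacency.
\end{proof}

We can now leave ZFC.

\begin{Theorem}[ZF]\label{many}
If $T$ is superstable and either has DOP or is deep, then $T$ has many models in every uncountable aleph $\lambda$.
\end{Theorem}

\begin{proof}
The map $Y\mapsto\{2\cdot\beta+1:\beta\in Y\}\cup\{2\cdot\beta+2:\beta<\lambda\}$ injects $\Pow(\lambda)$ into the set of admissible sets. For admissible $X$, let $\Gamma_X$ be the graph obtained from the tree $R_X$ by attaching an infinite path to each leaf and a $6$-cycle at the root. It satisfies the hypotheses of Proposition~\ref{graphs}. The root is its only vertex of infinite degree that lies on a cycle, and its vertices of infinite degree are the internal nodes of $R_X$. So $X$ can be read off from ranks, and $\Gamma_X\cong\Gamma_{X'}$ implies $X=X'$.

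Fix an inner model $L[A]$ in which $T$ is deep or has DOP. In it, fix a chain of length $\omega$ or the data of Lemma~\ref{witness}. These keep their properties in every larger inner model. For admissible $X$, work in $L[A,X]$ and consider the models with universe $\lambda$ that are isomorphic to a model built on $R_X$ (in the deep case) or on $\Gamma_X$ (in the DOP case). Let $M_X$ be the least of them in the canonical well-ordering of $L[A,X]$. This defines a function $X\mapsto M_X$.

If $f:M_X\to M_{X'}$ is an isomorphism, put $\W=L[A,X,X',f]$. This is a model of ZFC in which $\lambda$ is uncountable, so $X=X'$ by Proposition~\ref{trees} or Proposition~\ref{graphs}.
\end{proof}

\section{An unsuperstable theory with few models}

\textbf{In this section we work in ZF, and all vector spaces are over $\mathbb F_2$.} Let $T_0$ be the following theory of two infinite vector spaces $G$ and $W$. There are subspaces $G=G_0\supseteq G_1\supseteq\cdots$, and for each $n$ there is a linear surjection $\pi_n:G_n\to W$ with kernel $G_{n+1}$. Put $G_\infty=\bigcap_nG_n$.

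A \emph{filtered space} is a well-orderable vector space $H$ with subspaces $H=H_0\supseteq H_1\supseteq\cdots$ whose intersection is zero. The sets $H_n$ are a neighborhood base at zero for a topology on $H$. Call $H$ \emph{free} if there are subspaces $B_m$ with $H_n=\bigoplus_{m\ge n}B_m$ for all $n$. The following criterion is standard in the theory of valued vector spaces \cite{Fu}.

\begin{Lemma}\label{criterion}
Suppose that a filtered space $H$ is the union of a continuous, well-ordered chain of closed subspaces $U_\xi$, where $U_0=0$ and each $U_\xi$ has codimension one in $U_{\xi+1}$. Then $H$ is free.
\end{Lemma}

\begin{proof}
For $v\ne0$, let $|v|$ be the largest $n$ with $v\in H_n$, and put $|0|=\infty$. As $U_\xi$ is closed, $|v|$ is bounded on the coset $U_{\xi+1}\setminus U_\xi$. Let $v_\xi$ be the first element of this coset at which it is maximal. Then $|v_\xi+u|=\min(|v_\xi|,|u|)$ for all $u\in U_\xi$. By induction, the value of a finite sum of distinct $v_\xi$ is the least value of a summand. Let $B_m$ be spanned by the $v_\xi$ of value $m$.
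\end{proof}

Suppose that $M\models T_0$ is well-orderable. Choose a complement $H$ to $G_\infty$ in $G$, and filter it by $H_n=H\cap G_n$. If $H$ is free, then $\pi_n$ maps $B_n$ isomorphically onto $W$, so $G\cong W^{(\omega)}\oplus G_\infty$ with the evident structure. Thus, among models for which $H$ is free, the pair $(\dim W,\dim G_\infty)$ is a complete invariant.

Finite subspaces are closed, so every countable filtered space is free. By compactness, every completion of $T_0$ has a countable model with $G_\infty$ infinite. Hence $T_0$ is complete. Like any theory of abelian structures, it is stable. It is not superstable, since each $G_{n+1}$ has infinite index in $G_n$.

We now assume:
\begin{quote}
$(\sharp)$\quad Every real has a sharp, and every subset of $\omega_1$ belongs to $L[x]$ for some real $x$.
\end{quote}
By theorems of Solovay, $(\sharp)$ follows from AD; see Section~28 of \cite{Ka}.

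Fix a filtered space $H$ whose universe is a subset of $\omega_1$, and a real $x$ such that $H$, with its addition and filtration, belongs to $L[x]$. Let $K$ consist of the first $\omega$ Silver indiscernibles for $L[x]$ that are at least $\omega_1$. The least of these is $\omega_1$ itself. Choose a countable initial segment $I_0$ of the indiscernibles so that the filtered space $H$ is definable in $L[x]$ from $x$ and elements of $I_0\cup K$. Let $I$ be the set of the remaining indiscernibles below $\omega_1$.

For finite $t\subseteq I$, let $\Hull(t)$ be the set of elements definable in $L[x]$ from $x$ and elements of $I_0\cup t\cup K$. We use the following properties of Silver indiscernibles (see Chapter~18 of \cite{Je}).
\begin{itemize}
\item $I$ is infinite and indiscernible over $\Hull(\emptyset)$.
\item Every countable ordinal lies in some $\Hull(t)$, and the Skolem terms enumerate each $\Hull(t)$ in a sequence of length $\omega$, uniformly in $t$.
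\item (Remarkability) If $\gamma\in I$, then every ordinal in $\Hull(t)$ below $\gamma$ lies in $\Hull(t\cap\gamma)$.
\end{itemize}
Put $H^t=H\cap\Hull(t)$, which is a subspace. For a family $\mathcal D$ of finite subsets of $I$, put $H^{\mathcal D}=\sum_{s\in\mathcal D}H^s$.

\begin{Lemma}\label{difference}
If $v\in H^t$ lies in the closure of $\sum\{H^s:t\not\subseteq s\}$, then $v\in\sum\{H^s:s\subsetneq t\}$.
\end{Lemma}

\begin{proof}
If $t=\emptyset$, then $v=0$. Otherwise, let $\bar\gamma=(\gamma_1,\dots,\gamma_k)$ enumerate $t$ increasingly, and write $v=F(\bar\gamma)$ for a function $F:\omega_1^k\to H$ in $\Hull(\emptyset)$. For $k$-tuples $\bar\xi,\bar\zeta$ of countable ordinals, put
$$\Delta(\bar\xi,\bar\zeta)=\sum_{E\subseteq\{1,\dots,k\}}F(\bar\zeta^E),$$
where $\bar\zeta^E$ results from $\bar\zeta$ by replacing $\zeta_j$ by $\xi_j$ for each $j\in E$.

Fix $n$. By hypothesis there is a relation
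$$F(\bar\gamma)+\sum_{\ell<m}F_\ell(s_\ell)\in H_n,$$
where each $F_\ell\in\Hull(\emptyset)$ and each $s_\ell$ is a tuple from $I$ omitting some $\gamma_j$. This relation holds for every order-isomorphic copy of $t\cup\bigcup_\ell s_\ell$ in $I$. Choose a copy in which the image $\zeta_j$ of each $\gamma_j$ is immediately preceded in $I$ by an element $\xi_j$ outside the copy. Replacing any set of the $\zeta_j$ by the corresponding $\xi_j$ preserves the order type, so we obtain $2^k$ relations. When we add them, the terms involving each $F_\ell$ cancel in pairs, because $s_\ell$ omits some $\gamma_j$. Thus $\Delta(\bar\xi,\bar\zeta)\in H_n$.

By indiscernibility, the same holds for all $\xi_1<\zeta_1<\dots<\xi_k<\zeta_k$ from $I$. As $n$ was arbitrary, $\Delta(\bar\xi,\bar\zeta)=0$ for all such tuples. By indiscernibility once more, there are ordinals $\xi_j<\gamma_j$, not necessarily in $I$, with $\Delta(\bar\xi,\bar\gamma)=0$. The lexicographically least such $\bar\xi$ belongs to $\Hull(t)$, so by remarkability $\xi_j\in\Hull(\{\gamma_1,\dots,\gamma_{j-1}\})$ for each $j$.

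For this $\bar\xi$ we have $v=\sum_{E\ne\emptyset}F(\bar\gamma^E)$. If $j=\max E$, then every coordinate of $\bar\gamma^E$ lies in $\Hull(t\setminus\{\gamma_j\})$, so $F(\bar\gamma^E)\in H^{t\setminus\{\gamma_j\}}$.
\end{proof}

\begin{Proposition}\label{free}
Assuming $(\sharp)$, every filtered space of size at most $\aleph_1$ is free.
\end{Proposition}

\begin{proof}
Keep the notation above. We first show that $H^{\mathcal D}$ is closed whenever $\mathcal D$ is closed under subsets. Let $v$ be in its closure. Choose a finite family $\mathcal E$ disjoint from $\mathcal D$, of least possible size, such that $\mathcal D\cup\mathcal E$ is closed under subsets and $v\in H^{\mathcal D\cup\mathcal E}$.

Suppose $\mathcal E\ne\emptyset$. Let $t\in\mathcal E$ be maximal, and put $\mathcal D'=(\mathcal D\cup\mathcal E)\setminus\{t\}$. No member of $\mathcal D'$ contains $t$. Write $v=v_t+u$ with $v_t\in H^t$ and $u\in H^{\mathcal D'}$. Then $v_t$ is in the closure of $H^{\mathcal D'}$, so $v_t\in H^{\mathcal D'}$ by Lemma~\ref{difference}. This contradicts the minimality of $\mathcal E$. So $\mathcal E=\emptyset$ and $v\in H^{\mathcal D}$.

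Now well-order the finite subsets of $I$ by declaring $s<t$ if the largest element of $s\mathbin\triangle t$ lies in $t$. Each initial segment is closed under subsets, so we get a continuous chain of closed subspaces with union $H$. Refine it by adding the elements of each $H^t$ one at a time, in their given enumeration, and omit repetitions. Each new subspace is a finite union of translates of a closed subspace, and so is closed. Lemma~\ref{criterion} applies.
\end{proof}

\begin{Theorem}[ZF]\label{few}
Assume $(\sharp)$, for instance assume AD. Then the complete, stable, unsuperstable theory $T_0$ has exactly $\aleph_0$ models of size $\aleph_1$, up to isomorphism.
\end{Theorem}

\begin{proof}
By Proposition~\ref{free}, such a model is determined by $\dim W$, which is $\aleph_0$ or $\aleph_1$, and $\dim G_\infty$, which is a cardinal at most $\aleph_1$. The pairs that occur are exactly those in which at least one entry is $\aleph_1$.
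\end{proof}

If AD holds, then $L(\mathbb R)$ satisfies AD+DC \cite{Ke}. So, if ZF+AD is consistent, the first half of Fact~\ref{gap} is not provable in ZF+DC.

\section{Shallow theories with many models}

We now turn to the second half of Fact~\ref{gap}. In the style of Feferman and Levy, we collapse long intervals of cardinals in such a way that no single set of ordinals collapses a whole interval. The collapsed cardinals can then still serve as dimensions.

\textbf{Assume that $\theta$ is inaccessible in $L$.} Working in $L$, define by recursion on $i<\theta$:
\begin{itemize}
\item $\mathbb P_{<i}$ is the full product of the posets $\mathbb Q_j$ with $j<i$;
\item $\rho_i$ is the least successor cardinal above $\omega_1$, $i$, $|\mathbb P_{<i}|$ and $\prod_{j<i}\mu_j$;
\item $\lambda_i=\aleph_{\rho_i}$ and $\kappa_i=\lambda_i^+$;
\item $\mu_i$ is the least $\mu>\kappa_i$ of cofinality $\omega_1$ with $\aleph_\mu=\mu$; and
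\item $\mathbb Q_i$ is the product of the posets ${\rm Col}(\kappa_i,\beta)$ for $\kappa_i\le\beta<\mu_i$, with supports of size less than $\kappa_i$.
\end{itemize}
Let $\mathbb P$ be the product of all the $\mathbb Q_i$, with supports bounded in $\theta$, and let $\mathcal G$ be $\mathbb P$-generic over $L$. If $i\le\theta$ and $c\in L\cap\prod_{j<i}\mu_j$, let $\mathcal G_c$ be the restriction of $\mathcal G$ to the coordinates $(j,\beta)$ with $j<i$ and $\beta<c(j)$.

Consider the group of automorphisms of $\mathbb P$ that act on each coordinate $(j,\beta)$ by a permutation of $\kappa_j$. For $c\in L\cap\prod_{j<\theta}\mu_j$, let ${\rm fix}(c)$ be the subgroup acting trivially on the coordinates with $\beta<c(j)$. These subgroups generate a normal filter. Let $\N\subseteq L[\mathcal G]$ be the resulting symmetric extension (see Chapter~15 of \cite{Je}), and let $\N_\theta$ consist of its sets of rank less than $\theta$. Below, $\rho_i^{+\delta}$ is computed in $L$.

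\begin{Lemma}\label{model}
$\N_\theta$ is a model of ZF+DC having the same reals as $L$. For each $i<\theta$:
\begin{enumerate}
\item $\lambda_i$ is a cardinal of $L[\mathcal G]$, and $\beth_\delta(\rho_i)=\rho_i^{+\delta}<\lambda_i$ holds there for all $\delta<\rho_i$;
\item every subset of $\lambda_i$ in $\N$ lies in $L[\mathcal G_c]$ for some $c\in L\cap\prod_{j<i}\mu_j$, and each such model is contained in $\N$; and
\item $\mu_i$ is a cardinal of $\N$, and equals $\aleph_\alpha^{\N}$ for some $\alpha\le\rho_i+2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The part of $\mathbb P$ from $i$ onward is closed under descending sequences of length $\lambda_i$, and $|\mathbb P_{<i}|<\rho_i$. By Easton's lemma, every function from $\lambda_i$ to the ordinals in $L[\mathcal G]$ is added by $\mathbb P_{<i}$. Hence $\theta$ remains inaccessible, so $\N_\theta$ satisfies ZF. Also, cardinals in $[\rho_i,\lambda_i]$ are preserved and GCH persists in $[\rho_i,\lambda_i)$. As $\rho_i$ is a successor cardinal, $\rho_i=\aleph_\xi$ for some $\xi<\rho_i$. So $\rho_i^{+\delta}=\aleph_{\xi+\delta}<\aleph_{\rho_i}$ for $\delta<\rho_i$. This gives (1).

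The poset $\mathbb P$ is countably closed, so it adds no reals. The filter is countably complete, since each $\mu_j$ has cofinality $\omega_1$. Therefore $\N$ contains every $\omega$-sequence of its elements that lies in $L[\mathcal G]$, and DC follows.

For (2), each $\mathcal G_c$ has a symmetric name. Conversely, suppose that a name for a set of ordinals is fixed by ${\rm fix}(c)$. If two conditions are compatible on the coordinates below $c$, then an element of ${\rm fix}(c)$ makes them compatible. So membership in the set is decided by $\mathcal G_c$. For a subset of $\lambda_i$, Easton's lemma lets us restrict $c$ to $i$.

For (3), note that for $c\in L\cap\prod_{j\le i}\mu_j$, the poset adding $\mathcal G_c$ has size less than $\mu_i$. So $\mu_i$ is a cardinal of $\N$, by (2) applied to $i+1$. On the other hand, every smaller ordinal has size at most $\kappa_i=\aleph^L_{\rho_i+1}$ in $\N$.
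\end{proof}

\begin{Theorem}\label{nogap}
The following holds in $\N_\theta$. Let $T$ be superstable, shallow and multidimensional, with NDOP and NOTOP. Then:
\begin{enumerate}
\item $T$ has many models in every $\mu_i$;
\item $T$ is not bounded; and
\item for every $i$, there is no injection from $\lambda_i$ into $\Mod_{\lambda_i}(T)$.
\end{enumerate}
In particular, the Main Gap fails for $T$.
\end{Theorem}

\begin{proof}
(1) By Lemma~\ref{chains}, $T$ has a chain of length $2$. It is coded by a real, so it belongs to $L$, as does $T$. Write $\mu=\mu_i$. In $L$, let $\langle\chi_\xi:\xi<\mu\rangle$ enumerate the cardinals between $\kappa_i$ and $\mu$ increasingly, and fix a map $\pi:\mu\to\mu$ that takes each value unboundedly often.

For $X\subseteq\mu$ in $\N$, consider the tree whose root has children $\nu_\xi$ for $\xi<\mu$, where $\nu_\xi$ has children indexed by $\chi_\xi$ if $\pi(\xi)\in X$ and is a leaf otherwise. There are no other nodes. Let $M_X$ be the least model in $L[X]$ that has universe $\mu$ and is isomorphic there to a model built on this tree.

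Suppose that $M_X\cong M_Y$ in $\N$. By Lemma~\ref{model}(2), $X$, $Y$ and an isomorphism all lie in a model $\W=L[\mathcal G_c]$ with $c\in\prod_{j\le i}\mu_j$. This is an extension of $L$ by a poset of size less than $\mu$, so $\chi_\xi$ is a cardinal of $\W$ for all sufficiently large $\xi<\mu$. By Proposition~\ref{classes} and Lemma~\ref{above}, in $\W$ we have
$$\{|\chi_\xi|:\pi(\xi)\in X\}=\{|\chi_\xi|:\pi(\xi)\in Y\}.$$
Hence $\pi(\xi)\in X$ if and only if $\pi(\xi)\in Y$, for all sufficiently large $\xi$. By the choice of $\pi$, $X=Y$.

(2) Fix $\delta<\theta$ and any $i\ge\delta$, and write $\mu_i=\aleph^{\N}_\alpha$. By Lemma~\ref{model}(1),(3), the set $\Pow^\delta(\omega+\alpha)^{\N}$ has size less than $\lambda_i$ in $L[\mathcal G]$. But $\lambda_i$ injects into $\Mod_{\mu_i}(T)$ by (1). So $\Mod_{\mu_i}(T)$ does not inject into $\Pow^\delta(\omega+\alpha)$. As $i$ varies, these $\alpha$ are unbounded in $\theta$.

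(3) Every model in $\N$ with universe $\lambda_i$ lies in one of the models $L[\mathcal G_c]$ of Lemma~\ref{model}(2), and there are fewer than $\rho_i$ of these. In each of them, $\lambda_i=\aleph_\alpha$ for some $\alpha\le\rho_i$. So by Fact~\ref{gap}, each contains at most $\beth_{\omega_1}(\rho_i)=\rho_i^{+\omega_1}$ isomorphism types of size $\lambda_i$. Models that are isomorphic in $L[\mathcal G_c]$ are isomorphic in $\N$. Thus $\Mod_{\lambda_i}(T)^{\N}$ has size at most $\rho_i^{+\omega_1}<\lambda_i$ in $L[\mathcal G]$.
\end{proof}

For $\aleph_0$-stable theories, the hypothesis of multidimensionality cannot be dropped.

\begin{Proposition}[ZF+DC]\label{nmd}
Every $\aleph_0$-stable, non-multidimensional theory is bounded.
\end{Proposition}

\begin{proof}
In $L[T]$, fix the prime model $M_0$ and a maximal family $\{p_n:n<k\}$, $k\le\omega$, of pairwise orthogonal, strongly regular types over it. By $\aleph_0$-stability, no inner model has any further types over $M_0$, so the family stays maximal. In any inner model, each $M\succeq M_0$ is prime over $M_0$ together with bases for the $p_n$ in $M$. [Why? Otherwise, $M$ realizes a strongly regular type over a submodel $N$ that is prime over this set. This type is non-orthogonal to $M_0$, hence to some $p_n$. So $M$ realizes $p_n|N$, contrary to the maximality of the basis.]

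Given $M$ with universe $\aleph_\alpha$, take the least embedding of $M_0$ and the least sequence of bases in $L[T,M]$, and record the true cardinalities of the bases. If two models give the same sequence of cardinals, then countable choice provides bijections between the corresponding bases. In an inner model containing both models and these bijections, the models are isomorphic by the uniqueness of prime models. So $\Mod_{\aleph_\alpha}(T)$ is a surjective image of a set of $\omega$-sequences from $\omega+\alpha+1$, and therefore injects into $\Pow^2(\omega+\alpha)$.
\end{proof}

An $\aleph_0$-stable theory with NDOP also has NOTOP \cite{Shc}. Combining Theorem~\ref{many}, Proposition~\ref{nmd} and Theorem~\ref{nogap}, we obtain the following.

\begin{Corollary}\label{omegastable}
Let $T$ be $\aleph_0$-stable.
\begin{enumerate}
\item In ZF, if $T$ has DOP or is deep, then $T$ has many models in every uncountable aleph.
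\item In ZF+DC, if $T$ is non-multidimensional, then $T$ is bounded.
\item In the model $\N_\theta$ of ZF+DC, the Main Gap fails for $T$ in all remaining cases.
\end{enumerate}
\end{Corollary}

\end{document}
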